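# Dual Billiards and Invariant Circles: a Short Proof of Boyland's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland's theorem says that the dual billiards map of a convex curve has no invariant circles near the curve if the radius of curvature vanishes or jumps at some point. We give a short, self-contained proof, which needs only the two one-sided radii of curvature at that point. After rescaling, orbits near a jump become arithmetic progressions, and two of them cannot stay interlaced. The ordering of orbits on an invariant circle, usually quoted from Birkhoff, is proved by measuring pairs of points. A last section recovers Boyland's two theorems on crash orbits.

## §0 Introduction

Let $\Gamma$ be a strictly convex closed curve, oriented counterclockwise. From a point outside $\Gamma$, travel along the positively oriented supporting line to its point of contact, and then as far again. This defines the dual billiards map $\Phi$. An *invariant circle* is a simple closed curve in the exterior that surrounds $\Gamma$ and is preserved by $\Phi$.

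When the radius of curvature is positive and smooth enough, invariant circles accumulate on $\Gamma$ (Douady [D]). Theorem 4.3 of Boyland's paper [B] says that they do not if the radius of curvature (a) vanishes or (b) jumps somewhere. The models for inner billiards are due to Mather [M] and Hubacher [Hr], respectively. Gutkin and Katok [GK] give a quantitative form of (a), and Florentin, Ostrover and Rosen [FOR] extend Hubacher's argument to surfaces of constant curvature.

These arguments start from Birkhoff's theorem that invariant circles are Lipschitz graphs ([Bi], [H]). Boyland then differentiates along the graph almost everywhere, obtains Mather's inequality for the second derivatives of a generating function, and estimates its terms near the jump. The proof below uses no generating function, no regularity of the circle and no error estimates. Apart from elementary convexity, it quotes only the Schoenflies theorem.

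Section 1 proves the one part of Birkhoff's theorem that we need: orbits on an invariant circle do not cross. A reader who grants this, as the earlier proofs do, may skip its proof. Angles between pairs of points were used in Birkhoff's theory by Le Calvez [LC], and angles of tangent vectors by Florio [F], among others. Our shortcut is to take one point on each side of the circle and use the product measure.

Section 2 labels supporting lines by their slopes, which gives an exact recursion relation that behaves well under rescaling. Section 3 proves the theorem in two steps. The first is Mather's argument, written with difference quotients. The second uses Hubacher's idea of comparing two orbits that cannot cross, but makes the comparison in a scaling limit where both orbits are explicit. Section 4, which is not needed for the main theorem, treats crash orbits.

## §1 Twist maps and the order of orbits

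**§1.1 Definitions.** Put $h(x,y)=y-x$ and $\tau(x,y)=(x+2\pi,y+2\pi)$. Let $D$ be a connected, open, $\tau$-invariant subset of the strip $\{0<h<\pi\}$. Assume that $D$ contains $\{\beta\le h<\pi\}$ for $\beta$ near $\pi$, and that $A=D/\tau$ is an open annulus.

By a *twist map* we mean a homeomorphism
$$F(x,y)=(y,\varphi(x,y))$$
of $D$ that commutes with $\tau$, with $\varphi$ strictly decreasing in $x$. We require the induced map of $A$ to fix both ends and to preserve a measure $\mu$ that is positive on nonempty open sets and finite on $\{h\le\beta\}$ for every $\beta<\pi$.

An orbit is written as a sequence $(x_n)$, where $(x_n,x_{n+1})=F^n(x_0,x_1)$. An invariant circle is an invariant, homotopically nontrivial simple closed curve in $A$.

**§1.2 Orbits on an invariant circle do not cross.**

**Lemma 1.1:** (Birkhoff) *If $(x_n)$ and $(y_n)$ are orbits on the same invariant circle $\Omega$ of a twist map and $x_0<y_0$, then $x_n\le y_n$ for all $n\in\mathbb Z$.*

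**Proof:** Choose $\beta$ so that $H=\{\beta\le h<\pi\}$ lies in $D$ and $h<\beta$ on $\Omega$. By the Schoenflies theorem, a homeomorphism $A\to S^1\times\mathbb R$ takes $\Omega$ to $S^1\times\{0\}$. So the lift of $\Omega$ is the common boundary in $D$ of two simply connected, $F$-invariant open sets $I$ and $O$, with $H\subset O$. Following the lifts of the lines $\{\text{point}\}\times\mathbb R$ joins each point of $O$ to $H$ inside $O$. By compactness, these paths have diameter less than some constant $C$.

Since $I\times O$ is simply connected, the nonzero vector $w-z$ has a continuous argument $\psi(z,w)\in\mathbb R$ for $(z,w)\in I\times O$. On $I\times H$ we have $h(w-z)>0$, so we may normalize $\psi$ by
$$\pi/4<\psi<5\pi/4\quad\text{on } I\times H. \tag{1.1}$$
Then $\psi$ descends to the quotient of $I\times O$ by $\tau\times\tau$. On this quotient $F\times F$ preserves the measure $\nu$ induced by $\mu\times\mu$.

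*(i) The sets $\{\psi<0\}$ and $\{\psi>3\pi/2\}$ have finite measure.* If $|w-z|>2C$, moving $w$ to $H$ changes $\psi$ by less than $\pi/6$. By (1.1), both sets therefore lie in
$$\{h(z)<\beta,\ h(w)<\beta,\ |w-z|\le 2C\},$$
which has finite $\nu$-measure.

*(ii) Let $\psi_1=\psi(Fz,Fw)+\pi/2$. For each integer $k$, the numbers $\psi-k\pi$ and $\psi_1-k\pi$ have the same sign.* Write $F^nw-F^nz=(d_n,d_{n+1})$. Then $\psi$ is an argument of $(d_0,d_1)$, and $\psi_1$ is an argument of $(-d_2,d_1)$. The horizontal segment joining these vectors misses the origin, because by the twist condition $d_1=0$ implies $d_0d_2<0$.

Continuing $\psi$ along this segment thus gives $\psi_1$ up to an additive constant independent of $(z,w)$. The constant is zero: for a pair with $d_1=0$ and $w,Fw\in H$, the segment lies on the negative axis and (1.1) gives $\psi=\psi_1=\pi$. A horizontal segment either lies in the horizontal axis or misses it, so (ii) follows.

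By (ii) with $k=0,2$ and the invariance of $\nu$,
$$\nu\{\psi<0\}=\nu\{\psi<-\pi/2\},\qquad \nu\{\psi>2\pi\}=\nu\{\psi>3\pi/2\}.$$
These measures are finite by (i). Hence the open sets $\{-\pi/2<\psi<0\}$ and $\{3\pi/2<\psi<2\pi\}$ are null, and so empty. The range of $\psi$ is an open interval, so by (1.1) it lies in $(0,3\pi/2)$. This says that $d_0\ge0$ implies $d_1>0$. By iteration,
$$d_0>0\ \Rightarrow\ d_n>0\ \ (n\ge0),\qquad\qquad d_0<0\ \Rightarrow\ d_n<0\ \ (n\le0).$$
Let $z\to(x_0,x_1)$ and $w\to(y_0,y_1)$ to get the lemma for $n\ge0$. Exchange the two limit points to get it for $n\le0$. ∎

## §2 Convex curves and slope coordinates

**§2.1 Dual billiards is a twist map.** Let $E$ be the exterior of $\Gamma$. Let $\mathcal L_\theta$ be the supporting line with direction $e_\theta=(\cos\theta,\sin\theta)$ that has $\Gamma$ on its left. Write $\alpha(\theta)$ for its point of contact and $s(\theta)$ for the arclength function, so that $d\alpha=e_\theta\,ds$. Strict convexity is equivalent to continuity of $s$, and corners are allowed. The radius of curvature is $\rho=s'$ where this exists.

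The two maps $(\theta,\ell)\mapsto\alpha(\theta)\pm\ell e_\theta$ are homeomorphisms from $S^1\times(0,\infty)$ to $E$, and both carry $\ell\,d\ell\,d\theta$ to area. For smooth curves this is a Jacobian computation. The general case follows by mollifying the support function, which approximates $\alpha$ uniformly. Therefore
$$\Phi:\ \alpha(\theta)-\ell e_\theta\ \longmapsto\ \alpha(\theta)+\ell e_\theta$$
is an area-preserving homeomorphism of $E$. Both $\Phi$ and $\Phi^{-1}$ extend continuously by the identity on $\Gamma$.

Each point of $E$ lies on exactly two supporting lines. Thus $(x,y)\mapsto\mathcal L_x\cap\mathcal L_y$ identifies $D/\tau$ with $E$, where
$$D=\{(x,y): x<y<x+\pi,\ s(x)<s(y)\}.$$
Here $\pi-h$ is the angle subtended by $\Gamma$, so the sets $\{h\le\beta\}$ are bounded in $E$. The map $\Phi$ lifts to $F(x,y)=(y,\varphi(x,y))$. As $x$ increases with $y$ fixed, the point $\mathcal L_x\cap\mathcal L_y$ approaches $\alpha(y)$. So does its reflection, and hence $\varphi$ strictly decreases. Thus $F$ is a twist map.

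An invariant circle meets every ray $\{\alpha(\theta)+\ell e_\theta:\ell>0\}$, so it carries an orbit with any prescribed value of $x_0$.

**§2.2 The recursion relation.** Suppose that $s$ has finite one-sided derivatives $\rho^-$ and $\rho^+$ at $\hat\theta$. Choose coordinates $(X,Y)$ so that $\hat\theta=0$ and $\alpha(0)$ is the origin.

We may assume that the $Y$-axis passes through the region inside $\Gamma$. This is automatic except at a corner, where it is arranged by a shear fixing the $X$-axis pointwise. The shear conjugates the dual billiards maps. It changes $\theta$ and $ds$ by factors $1+O(\theta)$, so it preserves $\rho^\pm$.

For $|\theta|<\pi/2$ put $t=\tan\theta$, and write $\mathcal L_\theta$ as
$$Y=tX-P(t).$$
The function $P$ is the Legendre transform of the lower arc of $\Gamma$. It is convex and $C^1$, and the point of contact has abscissa $P'(t)=\int_0^\theta\cos\eta\,ds(\eta)$. Consequently
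$$P(0)=P'(0)=0,\qquad \lim_{t\to0^\pm}P'(t)/t=\rho^\pm. \tag{2.1}$$
The lines of slopes $t$ and $u$ meet at the abscissa
$$P[t,u]:=\frac{P(u)-P(t)}{u-t}=\int_0^1P'\big((1-\lambda)t+\lambda u\big)\,d\lambda .$$
The integral also defines $P[t,t]$, and shows that $P[t,u]$ is nondecreasing in each variable. Each point of contact is the midpoint of two consecutive points of an orbit, so the slopes $t_n=\tan x_n$ satisfy
$$P[t_{n-1},t_n]+P[t_n,t_{n+1}]=2P'(t_n). \tag{2.2}$$

These coordinates are valid for any fixed number of steps, provided that the orbit starts close enough to $\Gamma$ and $x_0$ is close enough to $0$. Indeed, the lines $\mathcal L_\theta$ with $\cos\theta\le0$ all miss some disc about the origin. By continuity of $\Phi^{\pm1}$, the orbit stays in that disc for the given number of steps. Since $0<x_{n+1}-x_n<\pi$, the angles $x_n$ stay in $(-\pi/2,\pi/2)$. In particular, Lemma 1.1 applies to the slopes.

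## §3 The non-existence of invariant circles

**Theorem 3.1:** *Let $\Gamma$ be a strictly convex closed curve whose arclength function has finite one-sided derivatives $\rho^-$ and $\rho^+$ at $\hat\theta$. If every neighborhood of $\Gamma$ contains an invariant circle, then $\rho^-=\rho^+>0$.*

**Proof:** We describe orbits by their slopes, as in §2.2.

*Step 1: both radii are positive.* Fix an invariant circle close to $\Gamma$ and an orbit $(t_n)$ on it with $t_0=0$. Put
$$G(u)=2P'(u)-P[t_{-1},u]-P[u,t_1],$$
so that $G(0)=0$. For small $u>0$, take an orbit $(u_n)$ on the same circle with $u_0=u$. Lemma 1.1 gives $u_{\pm1}\ge t_{\pm1}$, and then (2.2) gives $G(u)\ge0$. In the same way $G(u)\le0$ for small $u<0$. So both one-sided derivatives of $G$ at $0$ are nonnegative. By (2.1), this means
$$2\rho^\pm\ \ge\ \frac{P(t_{-1})}{t_{-1}^2}+\frac{P(t_1)}{t_1^2}. \tag{3.1}$$
The right side is positive, because $P\ge0$ and $P(t_1)/t_1$ is the abscissa of an orbit point on the positive $X$-axis.

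*Step 2: the radii are equal.* Write $a=\rho^-$ and $b=\rho^+$. Take a sequence of invariant circles converging to $\Gamma$. On each, choose an orbit $(t_n)$ with $t_0=0$ and an orbit $(u_n)$ with $u_0=t_1/2$, and put $\varepsilon=bt_1$. The abscissa $P[0,t_1]$ tends to $0$, while $P[0,t]$ is positive and nondecreasing for $t>0$. Hence $\varepsilon\to0$. For each fixed $n$, Lemma 1.1 eventually gives
$$t_n\le u_n\le t_{n+1}. \tag{3.2}$$

The rescaled orbits $(t_n/\varepsilon)$ and $(u_n/\varepsilon)$ satisfy (2.2) with $P$ replaced by $P_\varepsilon(t)=\varepsilon^{-2}P(\varepsilon t)$. By (2.1), $P_\varepsilon'\to Q'$ locally uniformly, where
$$Q(t)=\begin{cases}at^2/2,& t\le0,\\ bt^2/2,& t\ge0.\end{cases}$$

If two consecutive terms $v_{n-1},v_n$ of a rescaled orbit converge, then so does $v_{n+1}$. Indeed, $P_\varepsilon[v_n,v_{n+1}]$ converges by (2.2), and the nondecreasing functions $P_\varepsilon[v_n,\cdot\,]$ converge to $Q[\lim v_n,\cdot\,]$, which is an increasing bijection of $\mathbb R$. The same argument works backwards.

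Since $t_0/\varepsilon=0$ and $t_1/\varepsilon=1/b$, all the limits $T_n=\lim t_n/\varepsilon$ exist. Also $u_0/\varepsilon=1/(2b)$, and $u_1/\varepsilon$ is bounded by (3.2). So along a subsequence all the limits $U_n=\lim u_n/\varepsilon$ exist. Both limit sequences satisfy (2.2) for $Q$, and
$$T_n\le U_n\le T_{n+1}.$$

When three consecutive terms lie on one side of $0$, relation (2.2) for $Q$ says that they are in arithmetic progression. At $T_0=0$ it says that $aT_{-1}+bT_1=0$. Hence
$$T_n=n/a\quad(n\le0),\qquad T_n=n/b\quad(n\ge0).$$
The sequences $(U_n)_{n\le-1}$ and $(U_n)_{n\ge0}$ are arithmetic progressions interlaced with these two, so their steps are also $1/a$ and $1/b$. Relation (2.2) at $U_{-1}$ and at $U_0$ now reads
$$aU_{-1}+\tfrac12\ =\ Q[U_{-1},U_0]\ =\ bU_0-\tfrac12 .$$
Since $U_0=1/(2b)$, all three expressions vanish. Thus $U_{-1}=-1/(2a)$ and $Q(U_{-1})=Q(U_0)$. The last equation is $1/(8a)=1/(8b)$, so $a=b$. ∎

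**Corollary 3.2:** (Boyland [B, Theorem 4.3]) *Let $\Gamma$ be a convex closed curve with $s$ Lipschitz, let $J$ be an open interval of angles, and let $\hat\theta\in J$. Assume one of the following:*

*(a) $s$ is $C^1$ on $J$, $\rho(\hat\theta)=0$, and $\rho$ is positive at the ends of $J$;*

*(b) $s$ is $C^1$ on $J\setminus\{\hat\theta\}$, and $\rho$ is positive on $J$ and jumps at $\hat\theta$.*

*Then some neighborhood of $\Gamma$ contains no invariant circle.*

**Proof:** Since $s$ is continuous, $\Gamma$ is strictly convex. In case (a), $\rho^-=\rho^+=0$. In case (b), the mean value theorem identifies $\rho^\pm$ with the one-sided limits of $\rho$, which are finite and different. In both cases Theorem 3.1 gives the result. ∎

**Remark 3.2.1:** Step 2 cannot be replaced by a passage to the limit in (3.1). That limit is $2\min(a,b)\ge(a+b)/2$, which excludes only jumps by a factor greater than $3$. The arXiv text of [B] derives all of (b) from the corresponding inequality, numbered (4.1) there, by estimating two terms $\bar L$ and $\bar R$ as close to $\rho^-$ and $\rho^+$. A factor $1/2$ is missing from that estimate: for a circle of radius $\rho$ and angular step $\delta$, both terms equal $\rho\cot\delta\,\tan(\delta/2)$, which tends to $\rho/2$. We have not compared the journal version. The proof above covers jumps of every size.

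## §4 Crash orbits

A *crash orbit* is a forward orbit that converges to a point of $\Gamma$. Relation (2.2) also gives Boyland's two results on such orbits. The arguments follow the ideas of Halpern [Ha] for inner billiards.

**Theorem 4.1:** (Boyland [B, Theorems 5.1 and 5.2])

*(a) Some convex curve with positive, differentiable $\rho$ has a crash orbit.*

*(b) If $\rho$ is positive and Lipschitz, there is no crash orbit.*

**Proof:** For continuous $\rho$ we have $P''(\tan\theta)=\rho(\theta)\cos^3\theta$. With $\delta_n=t_{n+1}-t_n$, Taylor's formula turns (2.2) into
$$\delta_{n-1}\int_0^1\lambda\,P''(t_{n-1}+\lambda\delta_{n-1})\,d\lambda=\delta_n\int_0^1(1-\lambda)\,P''(t_n+\lambda\delta_n)\,d\lambda. \tag{4.1}$$

(a) Let $t_n=-n^{-1/2}$ and $c_n=\delta_{n+1}/\delta_n-1=O(1/n)$. Choose a smooth function $\chi$ with compact support in $(0,1)$ such that $\int\lambda\chi=1/2$ and $\int(1-\lambda)\chi=0$. For a large $N$, define
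$$P''(t_n+\lambda\delta_n)=1+c_n\chi(\lambda)\qquad(0\le\lambda\le1,\ n\ge N),$$
and $P''=1$ elsewhere. Then $P''$ is positive and is smooth away from $0$. It is differentiable at $0$ because $P''(t)=1+O(t^2)$. Complete the arc with slopes $|t|\le1$ smoothly to a closed curve of positive curvature. For $n>N$ both sides of (4.1) equal $\delta_n/2$, so $(t_n)_{n\ge N}$ is a crash orbit.

(b) Suppose there is a crash orbit, and put the origin at its limit. Since $\rho>0$, the origin is not a corner, so the slopes $t_n$ eventually increase to $0$ and $\sum\delta_n<\infty$. The function $\log P''$ is Lipschitz near $0$, so (4.1) gives
$$|\log\delta_n-\log\delta_{n-1}|\le C(\delta_{n-1}+\delta_n)$$
for some constant $C$ and all large $n$. Hence $\log\delta_n$ has a finite limit, contradicting $\delta_n\to0$. ∎
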